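# On finite groups of isometries, diffeomorphisms and homeomorphisms of handlebodies in arbitrary dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Let $G$ be a finite group acting on a handlebody of dimension $d$ and genus $g>1$, faithfully on the fundamental group. For isometries of hyperbolic handlebodies, Mecchia and Zimmermann bounded $|G|$ by a polynomial of degree $\lceil d/2\rceil$ in $g$. They left open the optimal degree for odd $d$ and the case of arbitrary smooth actions. We prove that the optimal degree for isometries is $\lfloor d/2\rfloor$ in every dimension. For diffeomorphisms we prove a polynomial bound of degree $2^{\lfloor d/2\rfloor-1}$, and we show that this degree is asymptotically optimal as $d\to\infty$. In particular, for $d\ge10$ there are smooth actions whose action on the fundamental group cannot be realized by isometries. For homeomorphisms and $d\ge7$ there is no polynomial bound.*

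*2020 Mathematics Subject Classification:* 57S17, 57S25, 20E08, 30F40

*Key words and phrases:* handlebody, finite group action, Schottky group, Smith theory, Jordan-type bound.

## 1. Introduction

Throughout, $d\ge3$ and $g>1$, and we put
$$k=\lfloor d/2\rfloor,\qquad m=k-1 .$$
The letter $c$ denotes positive constants which depend only on $d$ and may change from line to line. All our examples preserve orientation, but the upper bounds do not require this.

The handlebody $V^d_g$ is the orientable manifold built from a $d$-ball and $g$ handles of index one. Its fundamental group is the free group $F_g$. An action of $G$ on $V_g^d$ is *faithful on the fundamental group* if the induced map $G\to\mathrm{Out}(F_g)$ is injective. For $g>2$, the maximal order of a finite subgroup of $\mathrm{Out}(F_g)$ is $2^gg!$ ([WZ]). We ask how large $G$ can be when the dimension is fixed.

For orientation-preserving smooth actions, one has the bound $12(g-1)$ in dimension three ([Z1]) and a quadratic bound in dimension four ([Z2]). Whether polynomial bounds exist in all dimensions was asked in [Z2]. Mecchia and Zimmermann [MZ] treated isometries of *hyperbolic handlebodies*, that is, handlebodies whose interior is the quotient of hyperbolic space $\mathbb H^d$ by a Schottky group. They obtained the degree $d/2$ for even $d$, which is optimal, and the degree $(d+1)/2$ for odd $d$. For odd $d>3$ they could not decide between $(d-1)/2$ and $(d+1)/2$. The problem is restated in [Z3] and in [Z4], where the smaller value is suggested. Our first result settles it.

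**Theorem 1.** *A finite group $G$ of isometries of a hyperbolic handlebody $V^d_g$ which is faithful on the fundamental group satisfies*
$$|G|\le c\,(g-1)^{k}.$$
*For every $g\ge k$ there is such a group of order at least $\lfloor g/k\rfloor^k$. Hence $\lfloor d/2\rfloor$ is the optimal degree in all dimensions.*

Equivalently, $k$ is the optimal degree for the index of a Schottky group of rank $g$ in a finite effective extension consisting of Möbius transformations of $S^{d-1}$. By the reduction and the examples in [Z3], it is also the optimal degree in the problem studied there, on orthogonal symmetries of graphs in $S^d$.

Our second result answers the question of [Z2] for arbitrary smooth actions.

**Theorem 2.** *i) A finite group $G$ of diffeomorphisms of $V^d_g$ which is faithful on the fundamental group satisfies*
$$|G|\le c\,(g-1)^{2^m}.$$

*ii) Let $d\ge6$, and let $r$ be one of the numbers*
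$$\binom m{\lfloor m/2\rfloor},\qquad\qquad 2^m-2^{m-\ell}-\sum_{j<\ell}\binom mj\quad(1\le\ell<m).$$
*For every sufficiently large $g$ there is a finite cyclic group of diffeomorphisms of $V^d_g$, faithful on the fundamental group, of order at least $c\,g^r$.*

Let $\delta(d)$ be the infimum of the exponents which can replace $2^m$ in part i). The choice $\ell=\lceil m/4\rceil$ gives $r=(1-o(1))2^m$, so
$$\delta(d)\sim 2^{\lfloor d/2\rfloor-1}\qquad(d\to\infty).$$
The two theorems also give $\delta(5)=2$.

In [MZ, Question i)] it is asked whether every finite group of diffeomorphisms of $V^d_g$ can be realized by isometries of a hyperbolic $V^d_g$, with the same action on the fundamental group. Since $\binom m{\lfloor m/2\rfloor}>m+1=k$ for $m\ge4$, *the answer is negative in every dimension $d\ge10$, even for cyclic groups.*

Smoothness is essential in Theorem 2.

**Theorem 3.** *Let $d\ge7$. For every sufficiently large $g$ there is a finite cyclic group $G$ of homeomorphisms of $V^d_g$, faithful on the fundamental group, with*
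$$\log|G|=(1+o(1))\sqrt{g\log g}\qquad(g\to\infty).$$

For actions which need not be faithful on the fundamental group, we obtain the following Jordan-type bound.

**Corollary.** *Every finite group $G$ of diffeomorphisms of $V^d_g$ has a normal abelian subgroup, acting trivially on the fundamental group, of index at most $c\,(g-1)^{2^m}$. For groups of isometries of a hyperbolic handlebody, the index is at most $c\,(g-1)^k$.*

The existence of a Jordan constant depending on $d$ and $g$ follows from a theorem of Mundet i Riera [M1]. The point of the Corollary is the polynomial dependence on $g$. We use the case of acyclic manifolds of that theorem, so our upper bounds for diffeomorphisms depend on the classification of finite simple groups. Theorem 1 does not.

The following remain open.

**Questions.** i) What is the exact value of $\delta(d)$ for a given $d\ge6$? Is it equal to $k$ for $6\le d\le9$?

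ii) What is the least dimension in which there is no polynomial bound for homeomorphisms?

Section 2 contains the upper bounds. From [MZ] we take the idea of descending through abelian edge groups, at the cost of one factor $6(g-1)$ per step. There are two additions. First, the descent can start at a subgroup whose fixed point set has dimension at least two. Second, for smooth actions its length can be controlled through elements of prime power order. Section 3 contains the examples.

## 2. Actions on trees and the proofs of the upper bounds

Let $G$ be any finite group of diffeomorphisms of $V=V_g^d$. Let $X$ be the universal covering of the interior of $V$, a contractible $d$-manifold. The lifts of the elements of $G$ form a group $E$ which acts faithfully and properly discontinuously on $X$, and there is an extension
$$1\to F\to E\to G\to1,$$
where $F\cong F_g$ is the covering group. In the *isometric case*, $X=\mathbb H^d$, the group $F$ is a Schottky group, and $E$ consists of isometries. We write $X^H$ for the fixed point set of $H\subset E$, and $C_F(H)$ for the centralizer of $H$ in $F$.

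We use two known facts.

**(a)** There is a constant $J=J(d)$ such that every finite group acting smoothly and faithfully on an acyclic $d$-manifold has an abelian subgroup of index at most $J$ ([M1, Theorem 1.2]). This applies to all finite subgroups of $E$. In the isometric case these are conjugate into $\mathrm O(d)$, and Jordan's classical theorem suffices.

**(b)** If $P\subset E$ is a finite $p$-group, then the submanifold $X^P$ is acyclic mod $p$, by Smith theory ([B, Chapter III]). In particular, it is nonempty and connected.

A finite group of diffeomorphisms of a connected manifold acts faithfully on the tangent space at a fixed point. Applying this and (b) to the Sylow subgroups, we see that every finite abelian subgroup of $E$ is generated by $d$ elements.

By [KPS], $E$ acts without inversions on a tree $T$, with finite quotient and with finite vertex and edge stabilizers $E_v$, $E_e$. After collapsing orbits of edges, we may assume:

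$(*)$ *If an edge $e$ has endpoints $v,w$ and $E_e=E_v$, then $v$ and $w$ lie in the same orbit. In that case also $E_e=E_w$.*

An element of $E$ without a fixed vertex is called *hyperbolic*. It translates along a unique line in $T$, its axis (see [Se]).

**Lemma 1.** *Every edge $e$ of $T$ lies on the axis of a hyperbolic element $f\in E$ which normalizes a subgroup $K\subset E_e$ of index at most $J^{3d+1}$.*

*Proof.* Let $v,w$ be the endpoints of $e$, and put $H=E_e$. If $H=E_v=E_w$, choose $f$ with $fv=w$. Since $f$ moves $v$ by distance one, it is hyperbolic with $e$ on its axis. It normalizes $K=H$.

Otherwise, by $(*)$, $H$ is a proper subgroup of both $E_v$ and $E_w$. We claim that there is $y\in E_v\setminus H$ with
$$[H:H\cap y^{-1}Hy]\le J.$$
Let $A_v\subset E_v$ be abelian of index at most $J$. If $A_v\not\subset H$, take $y\in A_v\setminus H$, which centralizes $H\cap A_v$. If $A_v\subset H$, then $[E_v:H]\le J$ and every $y\in E_v\setminus H$ will do. This proves the claim.

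Choose $z\in E_w\setminus H$ in the same way, and put $f=yz$. The edges $e,\ ye,\ yze$ form a reduced path, and $f$ maps its first edge to its last, preserving the direction. Hence $f$ is hyperbolic with $e$ on its axis. Moreover, $[H:H\cap f^{-1}Hf]\le J^2$.

Let $B\subset H$ be abelian of index at most $J$. Then $D=B\cap f^{-1}Bf$ has index at most $J^3$ in $B$. Embed $B$ in $Q=(\mathbb Z/n)^d$, where $n=|B|$. Since $Q$ is an injective $\mathbb Z/n$-module, the homomorphism $D\to B$, $b\mapsto fbf^{-1}$, extends to an endomorphism $\Phi$ of $Q$. Put
$$D_j=\{b\in Q:\ \Phi^i(b)\in D\ \text{ for }0\le i<j\},\qquad K=D_d .$$
We have $D_1=D$. The map $\Phi^j$ sends $D_j$ into $B$, and $D_{j+1}$ is the preimage of $D$ in $D_j$. So $[D_j:D_{j+1}]\le J^3$, and $[H:K]\le J^{3d+1}$.

By the Cayley–Hamilton theorem, $\Phi^d$ is an integral linear combination of $1,\Phi,\dots,\Phi^{d-1}$. Therefore $\Phi(K)\subset K$. As $K\subset D$ is finite, this means $fKf^{-1}=K$. ∎

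The next estimate is [MZ, Lemma 3], and goes back to [Z2]. We give a short argument.

**Lemma 2.** *For every edge $e$ of $T$ one has $|G|\le6(g-1)|E_e|$.*

*Proof.* By Lemma 1, the finite graph $T/F$ has no vertices of valence one. Erasing its vertices of valence two gives a graph of rank $g$ with at most $3(g-1)$ edges, hence at most $6(g-1)$ oriented edges. An element of $G$ preserving one of these oriented edges fixes all edges of $T/F$ contained in it. So every $G$-orbit of edges of $T/F$ has at most $6(g-1)$ elements. The stabilizer of the image of $e$ is isomorphic to $E_e$. ∎

**Lemma 3.** *There is a finite abelian subgroup $A\subset E$ such that $|G|\le c(g-1)|A|$ and $C_F(A)$ is not cyclic.*

*Proof.* Since $g>1$, the tree $T$ has a vertex $v$ of valence at least three. Let $A_v\subset E_v$ be abelian of index at most $J$. We choose three distinct edges $e_1,e_2,e_3$ at $v$.

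If some $A_v$-orbit of edges at $v$ has at least three elements, we take them from this orbit. Their stabilizers in $A_v$ then coincide. Otherwise we take any three edges, and each of their stabilizers has index at most two in $A_v$. In both cases
$$B=A_v\cap E_{e_1}\cap E_{e_2}\cap E_{e_3}$$
has index at most $4J$ in $E_{e_1}$.

Let $f_i$ and $K_i$ be given by Lemma 1 for $e_i$, and put $A=B\cap K_1\cap K_2\cap K_3$. Then $[E_{e_1}:A]\le c$, and Lemma 2 gives the inequality.

Some positive power of $f_i$ lies in $F$ and centralizes the finite group $K_i$, so it lies in $C_F(A)$. If $C_F(A)$ were cyclic, then $f_1,f_2,f_3$ would have the same axis. But a line cannot contain three edges at $v$. ∎

**Lemma 4.** *If $a\in E$ has finite order and $C_F(a)$ is not cyclic, then $X^a$ has a component of dimension at least two.*

*Proof.* Put $C=C_F(a)$. In the isometric case, $X^a$ is a nonempty hyperbolic subspace on which $C$ acts freely and properly discontinuously. So it is neither a point nor a line.

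In general, let $\bar X$ be the universal covering of the compact manifold $V$. We claim that $\bar X^a/C$ and $T^a/C$ are compact and that
$$\chi(\bar X^a/C)=\chi(T^a/C).\tag1$$
This is an instance of Brown's fixed point formula ([Br1]), and we recall the argument.

Triangulate $V$ equivariantly ([I]), in such a way that the stabilizer of each simplex fixes it pointwise. The rational chain complexes of $\bar X$ and $T$ are then finite projective resolutions of $\mathbb Q$ over $\mathbb QE$. Their terms are finite sums of modules $\mathbb Q[E/H]$ with $H$ finite. The two resolutions have the same alternating sum of Hattori–Stallings ranks ([Br2, Chapter IX]).

The module $\mathbb Q[E/H]$ is defined by the idempotent $|H|^{-1}\sum_{h\in H}h$. Its rank at the conjugacy class $a^E$ is therefore $|H\cap a^E|/|H|$. On the other hand, the set $\{y\in E: y^{-1}ay\in H\}$ consists of $[C_E(a):C]\cdot|H\cap a^E|$ cosets $Cy$. Right multiplication by $H$ permutes these cosets freely, because $F$ is normal and torsion-free. So the number of $C$-orbits in $(E/H)^a$ is
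$$[C_E(a):C]\cdot|H\cap a^E|/|H| .$$
This number is finite, and summing over the orbits of cells with alternating signs gives (1).

The group $C$ acts freely on the nonempty tree $T^a$, so the right side of (1) equals $1-\operatorname{rank}C<0$. A compact manifold of dimension at most one has nonnegative Euler characteristic. Hence the neat submanifold $\bar X^a$ has a component of dimension at least two, and so has $X^a$. ∎

We now pass from one element to the whole group. The use of a single element with the same fixed points as a subgroup of bounded index follows [M2].

**Lemma 5.** *There are a finite abelian subgroup $A_0\subset E$ with $|G|\le c(g-1)|A_0|$, a point $x\in X^{A_0}$, and a decomposition*
$$T_xX=\mathbb R^{d-2m}\oplus\mathbb C^m$$
*such that $A_0$ acts trivially on the first summand and by diagonal matrices on the second.*

*Proof.* Let $A$ be as in Lemma 3, and let $P$ be its Sylow $p$-subgroup. The complexified tangent representation of $P$ at a point $x_p\in X^P$ is a sum of $d$ characters.

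As long as one of these characters is nontrivial on the current group and has kernel of index at most $d$, replace the group by this kernel. The process stops after at most $d$ steps, and there is no step at all if $p>d$. Call the resulting subgroup $P'$. Then $[P:P']\le d^d$.

On $P'$, the nontrivial ones among our characters have kernels of index greater than $d$, so these kernels do not cover $P'$. Choose $a_p\in P'$ outside all of them. The closed submanifolds $X^{P'}\subset X^{a_p}$ have the same tangent space at $x_p$, and they are connected by (b). Hence they are equal.

Let $A'$ be the product of the groups $P'$, and let $a$ be the product of the elements $a_p$. Then $[A:A']\le c$. Each $a_p$ is a power of $a$, so $X^a=X^{A'}$. Since $C_F(a)\supset C_F(A)$, Lemma 4 gives a point $x$ at which $X^{A'}$ has dimension at least two.

The real representation $T_xX$ of $A'$ therefore has at most $\lfloor(d-2)/2\rfloor=m$ irreducible summands of dimension two. Each of these is given by a complex character, and all other irreducible summands have dimension one. Let $A_0\subset A'$ be the subgroup, of index at most $2^d$, which acts trivially on the latter. ∎

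**Lemma 6.** *Let $B\subset E$ be a finite abelian subgroup which fixes a point $x\in X$ and does not centralize $F$. Then some point $x'\in X$ has a stabilizer $B'$ in $B$ with*
$$1<[B:B']\le6(g-1).$$

*Proof.* Replace $E$ by $FB$, and choose a tree $T$ satisfying $(*)$ for this group. Now every finite subgroup of $E$ injects into $E/F\cong B$. So all finite subgroups are abelian, and $B$ is a maximal one. In particular, $B=E_v$ for some vertex $v$, and $B$ is the full stabilizer of $x$.

Suppose that $B$ fixes all edges at $v$. By $(*)$, the neighbours of $v$ lie in its orbit and have stabilizer $B$. By induction on the distance from $v$, the same holds for all vertices. Then $B$ is normal in $E$, so $[B,F]\subset B\cap F=1$, contrary to the hypothesis.

Hence there is an edge $e$, with endpoints $v$ and $w$, such that $B'=E_e$ is a proper subgroup of $B$. Its index is at most $6(g-1)$ by Lemma 2. By $(*)$ there is $y\in E_w\setminus E_e$, and we put $x'=yx$.

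Since $E_w$ is abelian, $B'$ fixes $x'$. Conversely, the stabilizer of $x'$ in $E$ is $yBy^{-1}=E_{yv}$. An element of $B$ fixing $x'$ therefore fixes the path from $v$ to $yv$. This path consists of $e$ and $ye$, so the element lies in $B'$. ∎

*Proof of the upper bounds in Theorems 1 and 2.* Start with $A_0$ and $x$ from Lemma 5, and apply Lemma 6 repeatedly. We obtain a chain
$$A_0\supsetneq A_1\supsetneq\dots\supsetneq A_t$$
in which $A_{i+1}$ is the stabilizer in $A_i$ of a point $x_i$, and $A_t$ centralizes $F$. The estimates for the indices give
$$|G|\le c\,6^t(g-1)^{t+1}|A_t|.\tag2$$
If $G$ is faithful on the fundamental group, then $A_t$ is trivial. It remains to bound $t$.

In the isometric case, $X^{A_i}$ is a hyperbolic subspace through $x$. Its tangent space at $x$ is the sum of $\mathbb R^{d-2m}$ and some of the $m$ complex coordinate lines. These subspaces increase strictly with $i$, since $x_i\in X^{A_{i+1}}\setminus X^{A_i}$. Hence $t\le m$, and (2) is a bound of degree $m+1=k$.

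In the smooth case, define the *support* of $a\in A_0$ as the set of those $j\in\{1,\dots,m\}$ for which $a$ acts nontrivially on the $j$-th coordinate line. Only the identity has empty support. For $0\le i<t$, choose an element $b_i\in A_i\setminus A_{i+1}$ of prime power order. We show that these elements have distinct supports.

Suppose that $b_i$ and $b_j$ have the same support, with $i<j$. Since they commute, $b_i$ acts on $X^{b_j}$, which is connected by (b). It has finite order, fixes $x$, and acts trivially on $T_xX^{b_j}$. So it fixes $X^{b_j}$ pointwise. But $x_i$ is fixed by $b_j\in A_{i+1}$ and not by $b_i$, a contradiction.

Thus $t\le2^m-1$, and (2) is a bound of degree $2^m$. ∎

*Proof of the Corollary.* Let $G_0$ be the kernel of $G\to\mathrm{Out}(F)$. Since $F$ has trivial centre, the centralizer of $F$ in $E$ projects isomorphically onto $G_0$. This centralizer contains $A_t$. So (2), with the bounds on $t$, gives the asserted estimates for $[G:G_0]$.

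By (a), $G_0$ has an abelian subgroup of index at most $J$. By the Chermak–Delgado theorem ([Is, Theorem 1.41]), it then has a characteristic abelian subgroup of index at most $J^2$. This subgroup is normal in $G$. ∎

## 3. Examples

We denote by $\mu_q\subset S^1$ the group of $q$-th roots of unity. The isometric examples are a variant of those in [MZ, section 3], arranged to cover all genera $g\ge k$.

*Proof of the lower bound in Theorem 1.* Write $g=q_1+\dots+q_k$ with $q_i\ge\lfloor g/k\rfloor$. Let $G=\mu_{q_1}\times\dots\times\mu_{q_k}$ act coordinatewise on $\mathbb C^k\subset\mathbb R^d$, and trivially on the orthogonal complement. On the unit circle of the $i$-th coordinate line, choose points $u_i,u_i'$ in different orbits. These orbits contain $2g$ points in all. Around them, take disjoint round balls of equal radius in $S^{d-1}$.

Let $f_i$ be the inversion in the boundary of the ball around $u_i$, followed by the orthogonal reflection exchanging $u_i$ and $u_i'$. It commutes with the common stabilizer of $u_i$ and $u'_i$, and has $q_i$ conjugates under $G$. The $g$ transformations so obtained pair the $2g$ balls, and hence freely generate a Schottky group. The group $G$ permutes these generators faithfully. It therefore acts by isometries on the quotient handlebody, faithfully on the first homology. ∎

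The remaining examples are assembled from nonlinear actions on balls. These have isotropy groups which do not occur near a fixed point, a phenomenon exhibited by Stein [St] for a circle action on $S^5$. We obtain such actions by the following gluing.

Let a finite group $G\subset S^1$ act smoothly on a closed manifold $\Sigma$, and let $C$ be the closed cone over $\Sigma$. Let $L$ be an integer. A *gluing pair of weight $L$* consists of a compact invariant smooth submanifold $N\subset\Sigma$ of codimension zero and a smooth map $\theta:N\to S^1$, such that $\theta$ induces an isomorphism on integral homology and
$$\theta(tz)=t^L\theta(z)\qquad(t\in G,\ z\in N).$$

Let $G$ act trivially on the disk $D^2$, and let $t\in G$ rotate the annulus $R=S^1\times[-1,1]$ by $t^L$. Choose a smaller disk $D'\subset\operatorname{int}D^2$ and a smooth embedding $\iota:D'\to\operatorname{int}R$. Define
$$M=(D^2\times C)\cup(R\times C)\tag3$$
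by identifying $(u,z)\in D'\times N$ with $(\theta(z)\iota(u),z)\in R\times\Sigma$, where $\theta(z)$ acts on $R$ by rotation. The gluing map is an equivariant embedding, so $G$ acts on $M$.

**Lemma 7.** *The space $M$ is contractible.*

*Proof.* The first piece in (3) is contractible and the second is homotopy equivalent to $S^1$. Their intersection is homotopy equivalent to $N$, and its inclusion into the second piece corresponds to $\theta$. So $M$ has the homotopy type of the mapping cone of $\theta$, which is acyclic. As $N$ is connected, $\pi_1M$ is a quotient of $\pi_1S^1$. It is thus abelian, and hence trivial. ∎

We recognize balls by the following standard fact.

**(c)** If $M'$ is a compact contractible smooth (respectively topological) manifold of dimension at least five, then $M'\times[0,1]$ is diffeomorphic (respectively homeomorphic) to a ball.

Indeed, its boundary is the double of $M'$, which is simply connected by van Kampen's theorem. So the h-cobordism theorem applies ([Mi, §9], [KS]). In the smooth case, corners are always rounded equivariantly.

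**Lemma 8.** *Let $S^1$ act linearly on $\Sigma=S^{2s-1}\subset\mathbb C^s$ with positive weights $w_1,\dots,w_s$, and let $L$ be their least common multiple. For every finite subgroup $G\subset S^1$ there is a gluing pair of weight $L$.*

*Proof.* Let $\Delta\subset\Sigma$ be the spherical simplex of points with real nonnegative coordinates, and put $Y=S^1\cdot\Delta$. The polynomial $P(z)=\sum_jz_j^{L/w_j}$ is positive on $\Delta$ and satisfies $P(tz)=t^LP(z)$. So $\theta=P/|P|$ is defined near $Y$ and has the required equivariance.

We first show that $\theta:Y\to S^1$ is a homology equivalence. For a nonempty set $I\subset\{1,\dots,s\}$, let $\Delta_I$ be the corresponding closed face of $\Delta$, and let $w_I=\gcd(w_j:j\in I)$. Each orbit in $Y$ meets $\Delta$ exactly once, and the interior points of $\Delta_I$ have stabilizer $\mu_{w_I}$. Hence $Y$ is obtained from $\Delta$ by attaching, for each $I$, one cell $e_I$ of dimension $|I|$, with characteristic map
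$$\Delta_I\times[0,1]\to Y,\qquad(z,\tau)\mapsto \exp(2\pi i\tau/w_I)\cdot z.$$

The map $\theta$ sends $\Delta$ to $1$ and has degree $L/w_j$ on $e_{\{j\}}$. Write $e_\emptyset$ for the 1-cell of $S^1$, and put $w_\emptyset=L$. Up to a shift of degrees, the algebraic mapping cone of $C_*(Y,\Delta)\to C_*(S^1,1)$ has the basis $e_I$, for all $I\subset\{1,\dots,s\}$, and the boundary map
$$\partial e_I=\sum_{j\in I}\pm\frac{w_{I\setminus j}}{w_I}\,e_{I\setminus j},$$
with the usual simplicial signs.

Over $\mathbb Q$, in the basis $w_Ie_I$, this is the augmented chain complex of a simplex. Coning to a vertex $j$ gives the contraction
$$e_I\mapsto\pm\frac{w_{I\cup j}}{w_I}\,e_{I\cup j}\quad(j\notin I),\qquad e_I\mapsto0\quad(j\in I).$$
Given a prime $p$, choose $j$ such that $w_j$ has maximal $p$-adic valuation. Then all the fractions $w_{I\cup j}/w_I$, including the one for $I=\emptyset$, are units at $p$. So the complex is exact after localization at every prime, and hence exact.

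It remains to thicken $Y$. As a closed semialgebraic set, $Y$ is the zero set of a semialgebraic $C^2$ function ([DM, 4.22]). Squaring and averaging over $G$, we get such a function $\rho$ on $\Sigma$ which is nonnegative and invariant. Every small $\varepsilon>0$ is a regular value of $\rho$, and the inclusion $Y\subset\{\rho\le\varepsilon\}$ is a homotopy equivalence ([Du]). We choose $\varepsilon$ so small that $P\neq0$ on this set. Replacing $\rho$ by a $C^1$-close invariant smooth function changes the set only by a small isotopy near its boundary. The result is the required $N$. ∎

Now let $m\ge2$. A *configuration* is an $r$-tuple $\sigma=(\sigma_1,\dots,\sigma_r)$ of nonempty proper subsets of $\{1,\dots,m\}$. An index $i$ is *free* in $\sigma$ if $\sigma_i$ is not contained in any $\sigma_h$ with $h\ne i$. A *move of $i$* leads from $\sigma$ to $\sigma'$ if $\sigma_h=\sigma_h'$ for all $h\ne i$ and $i$ is free in both configurations. We allow $\sigma'=\sigma$.

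**Proposition.** *Suppose that there is a sequence of $\nu$ consecutive moves in which each of the indices $1,\dots,r$ is moved at least once. Let $q_1,\dots,q_r$ be distinct primes, and let $g\ge\nu\max q_i$. Then the cyclic group of order $q_1\cdots q_r$ acts smoothly on $V^{2m+2}_g$ and on $V^{2m+3}_g$, faithfully on the first homology.*

*Proof.* Let $G=\mu_{q_1\cdots q_r}$, and let $H_i$ be its subgroup of index $q_i$. For a configuration $\sigma$, let $U_\sigma$ be the representation of $G$ on $\mathbb C^m$ in which $\zeta\in\mu_{q_h}$ multiplies the coordinates in $\sigma_h$ by $\zeta$ and fixes the others. We write $D(U)$ for the unit ball of a representation $U$.

*The balls.* Let $i$ be free in $\sigma$. For each $j\in\sigma_i$, choose a positive integer $w_j$ such that, for all $h$,
$$w_j\equiv1\pmod{q_h}\ \text{ if }j\in\sigma_h,\qquad w_j\equiv0\pmod{q_h}\ \text{ if }j\notin\sigma_h.$$
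Write $U_\sigma=U'\oplus U''$, where $U'$ is spanned by the coordinates in $\sigma_i$. The circle action on $U'$ with the weights $w_j$ extends the action of $G$.

The least common multiple $L$ of the weights is prime to $q_i$. It is divisible by every other $q_h$, because $i$ is free. So the kernel of $t\mapsto t^L$ on $G$ is exactly $H_i$.

Use Lemma 8 to form the space $M$ of (3), with $C=D(U')$. It is a smooth $G$-manifold, and it is contractible by Lemma 7. Since $U''\ne0$ and $2m+2\ge6$, fact (c) shows that
$$W(\sigma,i)=M\times D(U'')$$
is a ball of dimension $2m+2$.

The points of $\partial D^2\times\{0\}\times\{0\}$ are boundary points of this ball with stabilizer $G$. The points of $\partial R\times\{0\}\times\{0\}$ are boundary points with stabilizer $H_i$. In both cases, the stabilizer acts on the tangent space of the boundary sphere as on $\mathbb R\oplus U_\sigma$. In particular, $G$ preserves the orientation of the ball.

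*The handles.* Consider a move of $i$ from $\sigma$ to $\sigma'$. The representations $U_\sigma$ and $U_{\sigma'}$ agree on $H_i$. So we can join a copy of $W(\sigma,i)$ to a copy of $W(\sigma',i)$ by the orbit of $q_i$ one-handles
$$G\times_{H_i}\big(D(\mathbb R\oplus U_\sigma)\times[0,1]\big).$$
Do this for each of the $\nu$ moves. The second ball of one move and the first ball of the next belong to the same configuration $\sigma'$. Join them, at fixed points of $G$, by a single invariant handle $D(\mathbb R\oplus U_{\sigma'})\times[0,1]$.

The result is a chain of $2\nu$ balls, in which consecutive balls are joined by one orbit of handles. Orienting the balls one after the other shows that it is orientable. It is therefore a handlebody. A move of $i$ contributes $q_i-1$ to its genus, so the genus is at most $g$.

For every $i$, the first homology contains the kernel of the augmentation $\mathbb Z[G/H_i]\to\mathbb Z$ as a submodule. Only the elements of $H_i$ act trivially on this submodule. Since $\bigcap H_i=1$, the action on homology is faithful.

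Along an arc of fixed points in the boundary we can attach any number of further invariant handles. This can be done orientably, by reflecting the summand $\mathbb R$ at one end if necessary. In this way we reach genus $g$. The product with an interval gives the action in dimension $2m+3$. ∎

*Proof of Theorem 2 ii).* It suffices to find, for the given $r$, a sequence of moves as in the Proposition. Indeed, for large $g$ the interval $[g/(2\nu),\,g/\nu]$ contains $r$ primes, and we obtain a cyclic group of order at least $(g/(2\nu))^r$.

For $r=\binom m{\lfloor m/2\rfloor}$, let $\sigma$ list all subsets with $\lfloor m/2\rfloor$ elements. Every index is free, so for each $i$ there is a move of $i$ from $\sigma$ to itself.

For the other values of $r$, there are exactly $r+2^{m-\ell}$ subsets of $\{1,\dots,m\}$ with at least $\ell$ elements. List them as $S_1,S_2,\dots$ in order of nondecreasing size, and let $\sigma=(S_1,\dots,S_r)$. Fix $i\le r$. We construct a sequence of moves from $\sigma$ back to $\sigma$ in which $i$ is moved.

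Let $h_1>\dots>h_u=i$ be the indices $h\le r$ with $S_h\supset S_i$. The set $S_i$ has at most $2^{m-\ell}$ supersets, and $u$ of them occur among $S_1,\dots,S_r$. So at least $u$ of the last $2^{m-\ell}$ sets in the list do not contain $S_i$. Choose such sets $S_{j_1},\dots,S_{j_u}$, with $r<j_1<\dots<j_u$. They are necessarily proper subsets.

For $\alpha=1,\dots,u$ in turn, replace the entry $S_{h_\alpha}$ by $S_{j_\alpha}$. Each step is a move of $h_\alpha$:

- Before the step, every other original entry containing $S_{h_\alpha}$ has already been replaced, and none of the new entries contains $S_i$. So $h_\alpha$ is free.
- After the step, $S_{j_\alpha}$ comes later in the list than every other entry, and so is contained in none of them. So $h_\alpha$ is again free.

The last step moves $i$. Reversing all the steps returns to $\sigma$. Concatenating these sequences for $i=1,\dots,r$ completes the proof. ∎

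The smooth bound comes from the fact that a tangent representation allows only $2^m-1$ different supports. A cone over a homology sphere has no such restriction, and the double suspension theorem lets us use it for topological actions (compare [GMZ, section 7]).

*Proof of Theorem 3.* By taking products with intervals, we may assume that $d=7$. Let $q_1,\dots,q_r$ be the first $r$ primes, where $r$ is maximal with $q_1+\dots+q_r\le g$. Put $n=q_1\cdots q_r$ and $G=\mu_n$. By the prime number theorem, $\log n\sim\sqrt{g\log g}$. We may assume $r\ge3$.

Choose a complex $(r-2)\times r$ matrix $(a_{ji})$ all of whose maximal minors are nonzero. The Brieskorn complete intersection
$$\Sigma=\Big\{z\in S^{2r-1}:\ \sum_ia_{ji}z_i^{q_i}=0\ \text{ for }1\le j\le r-2\Big\}$$
is an integral homology 3-sphere. The circle acts on it with the weights $n/q_i$. The coordinate $z_i$ vanishes transversally along a single circle, the exceptional fibre of order $q_i$ (see [NR]).

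Let $N_i$ be the complement of an invariant open tubular neighbourhood of this circle. By Alexander duality, $N_i$ has the homology of a circle, generated by a meridian. The map $\theta_i=z_i/|z_i|$ has degree $\pm1$ on the meridian. So $(N_i,\theta_i)$ is a gluing pair of weight $n/q_i$. Let $M_i$ be the resulting contractible space (3).

By the double suspension theorem of Cannon and Edwards ([Ca]), the join $S^1*\Sigma$ is homeomorphic to $S^5$. Hence $\mathbb R\times C^\circ$ is a topological 5-manifold, where $C^\circ$ denotes the open cone. It follows that $M_i$ is a compact topological 6-manifold with boundary. By (c), $W_i=M_i\times[0,1]$ is a 7-ball.

The boundary of $W_i$ contains the open subsets
$$\partial D^2\times(0,1)\times C^\circ\qquad\text{and}\qquad\partial R\times(0,1)\times C^\circ .$$
In either of them, consider the product $D\times C'$ of a small 2-disk and a smaller closed cone. It is a cone over $S^1*\Sigma$, and hence a 6-ball with bicollared boundary. In the first subset it is $G$-invariant. In the second it has $q_i$ disjoint translates, and its stabilizer is the subgroup $H_i$ of index $q_i$. In both cases the stabilizer acts trivially on $D$, and on $C'$ by the cone of its action on $\Sigma$.

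We now attach handles $D\times C'\times[0,1]$ orientably, as in the proof of the Proposition. For each $i$, join two copies of $W_i$ by an orbit of $q_i$ handles. Connect these $r$ pairs into a chain by invariant handles, which gives genus $\sum(q_i-1)\le g$. Then add invariant handles until the genus is $g$.

The attaching balls have bicollared boundaries, so the attaching maps are standard by the annulus and stable homeomorphism theorems ([KS]). The resulting manifold is therefore homeomorphic to $V^7_g$. For every $i$, its first homology contains the augmentation kernel of $\mathbb Z[G/H_i]$. Hence $G$ acts faithfully on the fundamental group. ∎
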